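\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\1}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\ex}{\mathrm{ex}}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{assump}{Assumption}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\begin{document}
\title{Minimax rates for spot volatility and for common price and volatility jumps in noisy high-frequency data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the minimax rate for estimating the spot volatility of a noisy It\^o semimartingale, and for detecting volatility jumps at price jump times. For every volatility smoothness $\alpha\in(0,1]$ and every jump activity $r\in[0,2)$, the rate is $n^{-\alpha/(4\alpha+2)}\vee n^{-(2-r)/4}$ if the noise may be endogenous. If the noise is exogenous, the second term improves to $(\sqrt n\log n)^{-(2-r)/2}$, without any time regularity of the jump compensator. We also prove an efficient stable central limit theorem at every rate that is polynomially slower than the first of these. It leads to a test for common jumps that covers infinitely many price jumps of arbitrarily small size.

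\medskip\noindent
\emph{Keywords:} High-frequency data, infinite variation jumps, microstructure noise, minimax rates, volatility jumps
\end{abstract}

\section{Introduction}

Intra-day log-prices are commonly modeled as an It\^o semimartingale observed with additive microstructure noise. To decide whether price and volatility jump together, one compares estimates of the spot volatility before and after each price jump. The comparison is limited by the noise, by the roughness of the volatility and by the small jumps of the price. The latter resemble additional volatility once returns have been averaged to reduce the noise.

Jacod and Todorov (2010) solved the testing problem without noise. Bibinger and Winkelmann (2018), cited below as BW, extended the approach to noisy data with the spectral method of Rei\ss{} (2011). Let $\alpha$ be the smoothness of the volatility $\sigma$, $r$ the jump activity and $\eta$ the long-run noise variance. If the noise has $p\ge8$ moments, BW obtain a central limit theorem for the spot volatility with rate $n^{\beta/2}$ and the efficient variance $8\sigma^3\eta^{1/2}$, provided that
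\begin{equation}\label{bw}
\beta<\frac{\alpha}{2\alpha+1}\wedge\tau\Big(1-\frac r2\Big),\qquad \tau<1-\frac{\beta}{p-2}.
\end{equation}
For $\alpha=1/2$ and $p=8$, the rate comes close to $n^{1/8}$ if $r<34/23$. Their test is confined to price jumps above a fixed size, unless the jumps have finite activity.

Several later results improve the rate. Figueroa-L\'opez and Wu (2022) attain $n^{1/8}$ exactly with truncated pre-averages, for activities below $3/2$. Liu and Liu (2023) reach the index $3/2$ up to a logarithmic loss for stable-like jumps and dependent Gaussian noise, and go further if the jumps are symmetric. Bull (2014) applies characteristic functions to spectral statistics, under martingale difference noise and a time-regular jump compensator. His jump bias has order $n^{-(2-r)/4}$, and he points out that lower bounds for the semimartingale problem are unknown. The lower bounds of Munk and Schmidt-Hieber (2010) concern models without jumps.

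More is known without noise. For the integrated volatility and $r>1$, Jacod and Rei\ss{} (2014) prove the lower bound $(n\log n)^{-(2-r)/2}$ and attain it for L\'evy processes. Liu (2026) shows that the logarithmic gain is impossible for general It\^o semimartingales, because jumps that react to the price can imitate Gaussian variance exactly. The gain is recovered there under a continuity condition on the compensator.

Our main contribution is the exact minimax rate under noise, for estimation and for testing, and for all $\alpha\in(0,1]$ and $r\in[0,2)$. It equals
\begin{equation}\label{rates}
\psi_n=n^{-\frac{\alpha}{4\alpha+2}}\vee n^{-\frac{2-r}{4}}
\qquad\text{or}\qquad
\psi_n^{\ex}=n^{-\frac{\alpha}{4\alpha+2}}\vee\big(\sqrt n\,\log n\big)^{-\frac{2-r}{2}},
\end{equation}
according to whether the noise is general or exogenous. In the first case, the lower bound uses jumps that keep the Kalman filter exactly Gaussian. This is a counterpart under noise of Liu's mechanism, and it builds on the martingales with Gaussian marginals of Hamza and Klebaner (2007) and Hobson (2016). In the second case, a new estimator gains the logarithm for arbitrary predictable jumps, in contrast to the situation without noise.

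We also strengthen both theorems of BW. The factor $\tau$ in \eqref{bw} is removed, four noise moments suffice, and the noise level may jump together with the price. The test applies to all price jumps for every $r<2$.

Section \ref{s2} introduces the model, the test and the estimators. Section \ref{s3} states the assumptions and results. Section \ref{s4} concludes, and Section \ref{s5} contains the proofs.

\section{Model, testing problem and statistical approach}\label{s2}

On a filtered space $(\Omega,\F,(\F_t)_{t\ge0},\P)$ with the usual conditions, the log-price is
\begin{equation}\label{sm}
X_t=X_0+\int_0^tb_s\,ds+\int_0^t\sigma_s\,dW_s+\int_0^t\!\!\int\delta\1_{\{|\delta|\le1\}}\,d(\mu-\nu)+\int_0^t\!\!\int\delta\1_{\{|\delta|>1\}}\,d\mu .
\end{equation}
Here $W$ is an $(\F_t)$-Brownian motion, $\mu$ is an $(\F_t)$-Poisson random measure with marks in a Polish space and compensator $\nu(dt,dz)=dt\,\lambda(dz)$, and $\delta=\delta(t,z)$ is predictable. We write $c_t=\sigma_t^2$ with $\sigma_t>0$, and observe
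\[
Y_i=X_{i/n}+\epsilon_i,\qquad i=0,\dots,n .
\]
Increments over $((i-1)/n,i/n]$ are denoted by $\Delta_i$. Throughout, $q=\lceil\log n\rceil$.

\subsection{Test for common price and volatility jumps}

The null hypothesis and the alternatives with separation $x\in(0,1]$, $d>0$ are the events
\begin{align*}
\mathbb H&=\{\Delta X_t\,\Delta c_t=0\text{ for all }t\le1\},\\
\mathbb A(x,d)&=\{|\Delta X_t|\ge x\text{ and }|\Delta c_t|\ge d\text{ for some }t\le1\}.
\end{align*}
Divide $[0,1]$ into windows $(\tau_l,\tau_{l+1}]$, where $\tau_l=lh$ and $nh\in\mathbb N$, dropping an incomplete last window. Let $l(t)$ be the index of the window containing $t$. The effective sample size of a window is $k_n=h\sqrt n$.

Let $\bar Y_l$ be the mean of the last $m_0=\lceil n^{1/3}\rceil$ observations in window $l$. A price jump in this window is estimated by $\hat\Delta_l=\bar Y_l-\bar Y_{l-1}$. Given a volatility estimate $\hat c_l$ with standard error $\hat s_l$ for each window, put $\vartheta_n=1/\log n$ and
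\[
T_n=\sum_l\hat p_l\,|Z_l|,\qquad
Z_l=\frac{\hat c_{l+1}-\hat c_{l-1}}{(\hat s_{l+1}^2+\hat s_{l-1}^2)^{1/2}},\qquad
\hat p_l=(\hat\Delta_l^2\wedge1)\1_{\{|\hat\Delta_l|>\vartheta_n\}} .
\]
For a level $\varpi\in(0,1)$, the critical region is $\mathcal C_n=\{T_n>t_n\}$. Here $t_n$ is the $(1-\varpi)$-quantile, given the data, of $\sum_l\hat p_l|\mathsf N_l|$ with independent standard normal variables $\mathsf N_l$. Summable weights and simulated quantiles are taken from the test of Jacod and Todorov (2010).

\subsection{Spectral spot volatility estimators}\label{s22}

\textbf{General noise.} Fix $L,u>0$ and an integer $J\ge2$, and let $m=\lceil L\sqrt n\rceil$. A window consists of $N$ bins with $q+m$ returns each, followed by $m_0$ further returns. Thus $k_n\sim NL$. The first $q$ returns of each bin are discarded. If $i_k+1$ indexes the first retained return of bin $k$, the spectral statistics are
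\[
S_{jk}=\sqrt{\frac{2n}m}\sum_{i=1}^m\sin\Big(\frac{j\pi i}m\Big)\Delta_{i_k+i}Y,\qquad j=1,\dots,J .
\]
They are approximately independent and normal with variances $c+\eta\omega_j$, where $\omega_j=(j\pi/L)^2$. Following Bull (2014) and Jacod and Todorov (2014), we use cosines instead of truncated squares:
\[
\hat\varphi_j=\frac1N\sum_{k=1}^N\cos(uS_{jk}),\qquad \hat v_j=-\frac2{u^2}\log\hat\varphi_j .
\]
We then regress $\hat v_j$ on $(1,\omega_j)$ by weighted least squares, so that no separate estimator of $\eta$ is needed. With $\varsigma(v)=8u^{-4}\sinh^2(u^2v/2)$ and $\hat I_p=\sum_j\omega_j^p/\varsigma(\hat v_j)$, set
\begin{equation}\label{est1}
\hat c_l=\sum_{j=1}^J\hat w_j\hat v_j,\qquad
\hat w_j=\frac{\hat I_2-\omega_j\hat I_1}{\varsigma(\hat v_j)(\hat I_0\hat I_2-\hat I_1^2)},\qquad
\hat s_l^2=\frac{\hat I_2}{N(\hat I_0\hat I_2-\hat I_1^2)} .
\end{equation}
If some $\hat\varphi_j\notin(0,1)$, put $\hat c_l=\hat s_l=1$.

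\medskip\noindent
\textbf{Exogenous noise.} The second estimator involves constants $A,B,\kappa,\kappa',\varepsilon>0$, which are chosen in Section \ref{s54}. Let
\[
M=\lfloor\kappa q\rfloor,\qquad U^2=\varepsilon M,\qquad J_k=\lceil(M/k)^6\rceil,\qquad H=\lceil n^{\kappa'}\rceil .
\]
For a complex vector $F=(F_j)_{1\le j\le M^6+H}$ and $\theta\in\mathbb R$, define
\begin{align*}
P(F)&=\frac1H\sum_{j>M^6}|F_j|^2,\\
\Lambda_\theta(F)&=\Big(1-\frac{U^2|F_1|^2}{M^2}\Big)^{BM}\prod_{k=1}^M\Big(1-\frac{U^2}{k^2}\Big(\frac1{J_k}\sum_{j\le J_k}|F_j|^2-\theta\Big)\Big).
\end{align*}
Divide the window into as many bins of $m=2q(m'+1)$ returns as fit, where now $m'=\lceil\sqrt n/q\rceil$. Let $f_j(x)=\sqrt2\sin(\pi x)e^{4\pi\ii jx}$. On a bin starting at $i_0/n$, compute Fourier coefficients from $2q$ disjoint subsamples:
\[
\hat F_j^{p}=\sqrt{\frac nm}\sum_{i=1}^{m'}f_j\Big(\frac i{m'}\Big)\big(Y_{i_0+p+2qi}-Y_{i_0+p+2q(i-1)}\big),\qquad p=1,\dots,2q .
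\]
The product $P\Lambda_\theta$ has $1+BM+M$ quadratic factors. Assign to them disjoint pairs of distinct indices $p,p'\le q$. In each factor, replace $|F_j|^2$ by $\operatorname{Re}(\hat F_j^p\overline{\hat F_j^{p'}})$. This defines $\hat P$ and $\hat\Lambda_\theta$. Let $\chi=1$ if, for every $j\le M^6+H$, at least half of the values $|\hat F_j^p|$, $q<p\le2q$, are at most $2Aj\sqrt q$, and let $\chi=0$ otherwise. Finally, set
\begin{equation}\label{est2}
\tilde c_l=\frac{\sum_{\text{bins}}\chi\hat\Lambda_\theta\hat P}{\sum_{\text{bins}}\chi\hat\Lambda_\theta},
\end{equation}
where $\theta$ is $\hat c_l$ rounded to the grid $M^{-2}\mathbb Z$. Put $\tilde c_l=1$ if the denominator vanishes.

\begin{remark}
On a bin with one price jump of normalized size $y$, $P$ is close to $c+y^2$. By Euler's product, $\Lambda_\theta$ behaves like $\sin(\pi Uy)/(\pi Uy)$. The signed weights therefore damp, on average, all jumps larger than $n^{-1/4}/\sqrt{\log n}$, although jumps of that size cannot be detected individually. Unbiased estimation of polynomials of logarithmic degree goes back to Lepski, Nemirovski and Spokoiny (1999); see also Cai and Low (2011). The cut-off $\chi$ is a median-of-means device. The specific point here is that the $k$th factor uses only $J_k$ frequencies, which keeps the variance of order $e^{O(M)}$.
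\end{remark}

\section{Asymptotic theory}\label{s3}

\subsection{Assumptions with discussion}

Fix $\alpha\in(0,1]$, $r\in[0,2)$, $K\ge3$ and an integer $Q\ge1$. We call an adapted c\`adl\`ag process $V$ \emph{$\alpha$-regular} if $|V|\le K$ and, for all $t,v\ge0$,
\begin{equation}\label{reg}
\E\Big[\sup_{t\le s\le t+v}|V_s-V_t|\,\Big|\,\F_t\Big]\le Kv^\alpha\quad\text{a.s.}
\end{equation}

\begin{assump}\label{aX}
We have $|b|\le K$ and $|\delta(t,z)|\le\gamma(z)$ for a deterministic function $\gamma$ with $\int(\gamma^r\wedge1)\,d\lambda\le K$, where $0^0=0$. The process $c$ is $\alpha$-regular and $c\ge1/K$.
\end{assump}

After localization, \eqref{reg} holds for It\^o semimartingales with $\alpha=1/2$ and for $\alpha$-H\"older processes. For $\alpha>1/2$, it also holds for It\^o semimartingales with no Brownian part and jump activity $1/\alpha$. It is preserved by $C^1$ functions. Hence the price and volatility models of BW are covered, and Theorems \ref{t1} and \ref{t2}(a) extend to them by the localization in Section 4.4.1 of Jacod and Protter (2012).

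\begin{assump}\label{aN}
The noise has the form $\epsilon_i=D_i+\xi_{i-1}-\xi_i$, where $D_i$ and $\xi_i$ are $\F_{i/n}$-measurable, may depend on $n$, and $\E[D_i|\F_{(i-1)/n}]=0$. There are $\alpha$-regular processes $\eta\ge1/K$ and $\rho$ such that, with $t=(i-Q)/n\ge0$,
\begin{gather*}
\E[D_i^4+\xi_i^4|\F_t]\le K,\\
\big|\E[D_i^2|\F_t]-\eta_t\big|+\big|\E[\sqrt nD_i\Delta_iW|\F_t]-\rho_t\big|\le Kn^{-\alpha/2}.
\end{gather*}
\end{assump}

This is the martingale decomposition of Gordin (1969), and $\eta$ is the long-run variance. For suitable $K$ and $Q$, it covers finite moving averages, with non-zero coefficient sum, of innovations $v_{(i-1)/n}e_i+v'_{(i-1)/n}\sqrt n\Delta_iW$. Here the $e_i$ are exogenous, i.i.d.\ and standardized with four moments, and $v,v'$ are $\alpha$-regular with $v$ bounded away from zero. The noise may thus be serially correlated, heteroscedastic and endogenous. BW formulate their noise condition through covariances, so neither condition formally contains the other. They require eight moments and a H\"older continuous $\eta$, but only continuity of $\rho$.

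\begin{assump}\label{aE}
There is a $\sigma$-field $\F^X$, with respect to which $X,c,W$ and $\mu$ are measurable, such that given $\F^X$ the $\epsilon_i$ are independent and centered, with variances at most $K$.
\end{assump}

Let $\mathcal P$ be the class of models satisfying Assumptions \ref{aX} and \ref{aN}. Let $\mathcal P^{\ex}$ be the subclass that also satisfies Assumption \ref{aE}.

\subsection{Asymptotic results}

For the limit theorems we choose the window length such that
\begin{equation}\label{band}
k_n\ge n^{\beta}\ \text{ for some }\beta>0,\qquad k_n=o\big(n^{\alpha/(2\alpha+1)}\big),\qquad k_n=O\big(n^{1-r/2}\big).
\end{equation}

\begin{theo}\label{t1}
Suppose Assumptions \ref{aX} and \ref{aN} and \eqref{band}. Let $S$ range over finitely many fixed times in $(0,1)$, or over the times in $[0,1]$ of the points of $\mu$ with $\gamma(z)>\varepsilon_0$, for some $\varepsilon_0\in(0,1]$. Then the variables
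\[
\frac{\hat c_{l(S)+1}-c_S}{\hat s_{l(S)+1}},\qquad\frac{\hat c_{l(S)-1}-c_{S-}}{\hat s_{l(S)-1}}
\]
converge jointly and $\F$-stably to independent standard normal variables, independent of $\F$.

If $k_n\le n^{-\beta'}\psi_n^{-2}$ for some $\beta'>0$, this remains true for $J=\lceil\log\log n\rceil$, $L=\sqrt J$ and $u=1/J$. In that case
\[
\sqrt{k_n}\begin{pmatrix}\hat c_{l(S)+1}-c_S\\ \hat c_{l(S)-1}-c_{S-}\end{pmatrix}\stackrel{(st)}{\longrightarrow}
MN\left(0,\begin{pmatrix}8\sigma_S^3\eta_S^{1/2}&0\\0&8\sigma_{S-}^3\eta_{S-}^{1/2}\end{pmatrix}\right).
\]
\end{theo}

The mixed normal limit has the variance found by BW, which is the efficiency bound under Gaussian noise (Rei\ss{}, 2011). With $k_n\sim n^\beta$, it now holds for every $0<\beta<\frac\alpha{2\alpha+1}\wedge(1-\frac r2)$. For $\alpha=1/2$, every $\beta<1/4$ is admissible whenever $r\le3/2$.

\begin{theo}\label{t2}
Suppose Assumptions \ref{aX} and \ref{aN} and \eqref{band}, with $J,L,u$ fixed.
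\begin{itemize}
\item[(a)] For every event $E\subset\mathbb H$,
\[
\P(\mathcal C_n\cap E)\to\varpi\,\P\big(E\cap\{X\text{ jumps on }[0,1]\}\big).
\]
Moreover, $\P(\mathcal C_n^c\cap\mathbb H^c)\to0$.
\item[(b)] If $d_n\sqrt{k_n}\to\infty$, then $\sup_{\mathcal P}\P(\mathcal C_n^c\cap\mathbb A(x,d_n))\to0$ for every $x\in(0,1]$.
\end{itemize}
\end{theo}

We come to the main result. For a class $\mathcal Q$, a fixed $s\in(0,1)$ and a fixed $x\in(0,1]$, define the minimax risks
\begin{align*}
\mathcal R_n^{\rm est}(\mathcal Q,d)&=\inf_{\check c}\sup_{\mathcal Q}\P(|\check c-c_s|\ge d),\\
\mathcal R_n^{\rm test}(\mathcal Q,d)&=\inf_{\mathcal C}\Big(\sup_{\mathcal Q}\P(\mathcal C\cap\mathbb H)+\sup_{\mathcal Q}\P\big(\mathcal C^c\cap\mathbb A(x,d)\big)\Big).
\end{align*}
The infima run over all estimators and all critical regions based on $Y_0,\dots,Y_n$.

\begin{theo}\label{t3}
Let $\alpha\in(0,1]$ and $r\in[0,2)$. Let $(\mathcal Q,d_n)$ be $(\mathcal P,\psi_n)$ or $(\mathcal P^{\ex},\psi_n^{\ex})$, and let $\mathcal R_n$ be either of the two risks. Then
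\[
\lim_{C\to\infty}\limsup_{n\to\infty}\mathcal R_n(\mathcal Q,Cd_n)=0,
\]
and there is $\kappa_0>0$ such that
\[
\liminf_{n\to\infty}\mathcal R_n(\mathcal Q,\kappa_0d_n)>0 .
\]
The upper bounds are attained with $h\asymp n^{-1/(4\alpha+2)}$. One uses \eqref{est2} if $\mathcal Q=\mathcal P^{\ex}$ and $r>(2\alpha+2)/(2\alpha+1)$, and \eqref{est1} otherwise.
\end{theo}

\begin{remark}
Jumps cost nothing in the rate exactly when $r\le(2\alpha+2)/(2\alpha+1)$. On $\mathcal P$, the optimal estimator does not depend on $r$. All lower bounds use i.i.d.\ standard normal noise. The two rates differ because jumps in $\mathcal P$ may react to past \emph{observed} prices. Such jumps hide a volatility jump of order $n^{-(2-r)/4}$ so well that the observations have exactly the same law with and without it.

As usual in minimax theory, the least favorable models depend on $n$. Theorem \ref{t3} does not exclude faster rates for a fixed model with additional structure, such as stable-like jumps.
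\end{remark}

\section{Conclusion}\label{s4}

Spot volatility estimation and the detection of common jumps under noise have the same minimax rates, given in \eqref{rates}. The estimator \eqref{est1} is rate-optimal under general noise, can be made efficient, and yields a test of the full null hypothesis. The estimator \eqref{est2} shows that exogeneity of the noise is worth exactly a factor $(\log n)^{(2-r)/2}$ when jumps determine the rate. It is a theoretical construction, and its constants have not been optimized. We have not studied finite-sample performance or adaptation to $\alpha$.

\section{Proofs}\label{s5}

\subsection{Preliminaries}

We take $n$ large and write $\E_t=\E[\,\cdot\,|\F_t]$. Unless stated otherwise, constants in $\lesssim$ and $O(\cdot)$ depend only on $\alpha,r,K,Q$ and fixed tuning constants. Replacing $r<4/3$ by $4/3$ enlarges the classes and changes neither \eqref{rates} nor \eqref{band}. Up to the end of Section \ref{s54} we therefore assume $r\ge4/3$. Put $a_n=n^{-(2-r)/4}$.

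For $\varepsilon\in(0,1]$, call a point $(t,z)$ of $\mu$ \emph{$\varepsilon$-big} if $\gamma(z)>\varepsilon$. Such points arrive at rate at most $K\varepsilon^{-r}$. Write
\begin{equation}\label{dec}
X=X_0+X^d+X^c+X^s+X^b .
\end{equation}
Here $X^c=\int\sigma\,dW$, $X^b$ is the sum of the jumps at $\varepsilon$-big points, and $X^s$ is the compensated sum of the other jumps. The drift $X^d$ has a density bounded by $K+\int_{\{\gamma>\varepsilon\}}(\gamma\wedge1)\,d\lambda\le2K\varepsilon^{1-r}$. The Burkholder--Davis--Gundy inequalities give (Jacod and Protter, 2012, Section 2.1.5)
\begin{equation}\label{bdg}
\E_t|X^s_{t+v}-X^s_t|^r\lesssim v,\qquad
\E_t|X^s_{t+v}-X^s_t|^p\le C_p\Big(v\int_{\{\gamma\le\varepsilon\}}\gamma^p\,d\lambda+v^{p/2}\Big),\quad p\ge2 .
\end{equation}
If the $\varepsilon$-big points are added to $\F_0$, then $W$ and the rest of $\mu$ remain a Brownian motion and a Poisson measure. Also, \eqref{reg} extends to stopping times $t$, by approximation from above with discrete ones.

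The first lemma is a version of Lindeberg's argument.

\begin{lem}\label{l1}
Let $\zeta_1,\dots,\zeta_m$ be martingale differences whose conditional variances sum to $V$. Let $v\in[0,v_0]$ be measurable with respect to the initial $\sigma$-field, and let $\E_0$ denote conditioning on that $\sigma$-field. Then
\[
\big|\E_0e^{\ii\sum\zeta_k}-e^{-v/2}\big|\le C(v_0)\Big(\E_0|V-v|+\sum_k\E_0|\zeta_k|^3\Big).
\]
\end{lem}

\begin{proof}
Let $V_k$ be the partial sums of the conditional variances, and let $T$ be the last $k$ with $V_k\le v+1$. This is a stopping time. Both $\P_0(T<m)$ and $\E_0|V_T-v|$ are at most $C(v_0)\E_0|V-v|$. On $\{k\le T\}$, Taylor's formula and Jensen's inequality bound the conditional mean of $e^{\ii\zeta_k+(V_k-V_{k-1})/2}-1$ by $C(v_0)$ times that of $|\zeta_k|^3$. Telescoping gives
\[
\Big|\E_0\exp\Big(\ii\sum_{k\le T}\zeta_k+V_T/2\Big)-1\Big|\le C(v_0)\sum_k\E_0|\zeta_k|^3 .
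\]
Now replace $V_T$ by $v$, and then $T$ by $m$.
\end{proof}

The next lemma transfers bounds from fixed windows to windows adjacent to jumps. Its sums run over the points $(S,z)$ of $\mu$ for which the windows $l(S)\pm1$ exist.

\begin{lem}\label{l2}
Let $g\ge0$ be measurable and $V$ be $\alpha$-regular. Let $\zeta_l\ge0$ be $\F_{\tau_{l+1}}$-measurable with $\E_{\tau_l}\zeta_l\le\bar\zeta$ for a constant $\bar\zeta$. Then
\[
\E\sum_{(S,z)}g(z)\Big(\zeta_{l(S)-1}+\zeta_{l(S)+1}+|V_{S-}-V_{\tau_{l(S)-1}}|+|V_{\tau_{l(S)+1}}-V_S|\Big)\lesssim(\bar\zeta+h^\alpha)\int g\,d\lambda .
\]
\end{lem}

\begin{proof}
The first and third terms are predictable processes evaluated at $S$, so the compensation formula applies. For the second term, group the points by window and condition on $\F_{\tau_{l+1}}$. For the fourth, condition on $\F_S$ and use \eqref{reg}.
\end{proof}

\begin{lem}\label{l3}
Let $n^{-1/2}\lesssim h\lesssim n^{-1/6}$. Uniformly over $\mathcal P$, the following holds with probability tending to one. The $\vartheta_n^3$-big points in $[0,1]$ are more than $4h$ away from each other and from $0$ and $1$. Moreover, $|\hat\Delta_l-\Delta X_S|\le\vartheta_n/2$ if window $l$ contains such a point $S$, and $|\hat\Delta_l|\le\vartheta_n/2$ for all other $l\ge1$.
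\end{lem}

\begin{proof}
Use \eqref{dec} with $\varepsilon=\vartheta_n^3$. The big points arrive at a rate of at most $K(\log n)^6$. The stretches used for the means $\bar Y_l$ have total length $O(m_0/(nh))=O(n^{-1/6})$. With probability tending to one, the points are therefore separated as claimed and avoid these stretches.

It remains to bound $\hat\Delta_l$ after removing $X^b$. The drift contributes $O(h\vartheta_n^{-3})=o(\vartheta_n)$. By \eqref{bdg} and Burkholder's inequality for the $D_i$, the rest has fourth moment $O(h^2+h\vartheta_n^6+m_0^{-2})$. Multiplied by $h^{-1}\vartheta_n^{-4}$, this tends to zero.
\end{proof}

\subsection{Stable convergence of the spot squared volatility estimators}

With $\gamma_n=n^{1/4}(\gamma\wedge1)$, define
\[
\Gamma_n=n^{-1/2}\int(\gamma_n^2\wedge\gamma_n)\,d\lambda,\qquad e_n=\Gamma_n+n^{-\frac{2-r}{2r}}+n^{-\alpha/2}.
\]
Since $y^2\wedge y\le y^r$, we have $\Gamma_n\le Ka_n$. For fixed $\gamma$, dominated convergence gives $\Gamma_n=o(a_n)$, because $r>1$. Hence $n^{-1/4}\le e_n\lesssim\psi_n$. Under \eqref{band}, $\sqrt{k_n}(h^\alpha+e_n)$ is bounded uniformly over $\mathcal P$ and tends to zero for each model.

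\begin{lem}\label{l4}
Let $f$ be a linear combination of the functions $\sin(j\pi\,\cdot)$, $j\le J$, with bounded coefficients. If bin $k$ starts at time $t$, then $Z=\sqrt{n/m}\sum_{i=1}^mf(i/m)\Delta_{i_k+i}Y$ satisfies
\[
\Big|\E_te^{\ii Z}-\exp\Big(-\frac{c_t}2\int_0^1f^2-\frac{\eta_t}{2L^2}\int_0^1(f')^2\Big)\Big|\lesssim e_n .
\]
\end{lem}

\begin{proof}
Shift indices by $i_k$, and put $f_i=f(i/m)$ and $\nabla f_i=f_{i+1}-f_i$. All norms are conditional on $\F_t$. The gap of $q>Q$ returns makes Assumption \ref{aN} applicable to all noise terms.

Use \eqref{dec} with $\varepsilon=n^{-1/4}$. A big point falls in the bin with probability $O(\Gamma_n)$. The drift contributes $O(n^{-1/4}+\Gamma_n)$ to $Z$. Since $f_0=f_m=0$, the noise contributes $-\sqrt{n/m}\sum_{i=0}^{m-1}\nabla f_i\,\epsilon_i$. A second summation by parts shows that its $\xi$-part is $O(n^{-1/4})$ in $L^1$. It therefore suffices to apply Lemma \ref{l1} to
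\[
\zeta_i=\sqrt{n/m}\,\big(f_i\Delta_iX^c+f_i\Delta_iX^s-\nabla f_i\,D_i\big),\qquad i=0,\dots,m-1 .
\]
By \eqref{bdg}, $\sum_i\E_t|\zeta_i|^3\lesssim n^{-1/4}+\Gamma_n$. We now bound the terms of $V$ in $L^1$.

The square of the first summand contributes $c_t\int f^2+O(n^{-\alpha/2})$. The square of the second contributes $O(\Gamma_n)$, and the two are conditionally uncorrelated. By H\"older's inequality and $r\ge4/3$, the product of the second and third summands contributes at most a constant times
\[
\sqrt n\max_i\|D_i\|_4\|\Delta_iX^s\|_r\lesssim n^{1/2-1/r}=n^{-\frac{2-r}{2r}}.
\]

The two remaining terms are averages, with bounded weights, of $\E_{(i-1)/n}D_i^2$ and of $\E_{(i-1)/n}[\sqrt nD_i\Delta_iX^c]$. Center these variables at their $\F_{(i-Q)/n}$-conditional means. The centered variables are bounded in $L^2$ and orthogonal at lags $\ge Q$, so their averages are $O(m^{-1/2})$. The conditional means equal $\eta_t$ and $\sigma_t\rho_t$, respectively, up to $O(n^{-\alpha/2})$ in $L^1$. For the second one, first freeze $\sigma$ at time $(i-Q)/n$, which costs $O(n^{-\alpha/2})$ by the Cauchy--Schwarz inequality and \eqref{reg}. Finally,
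\[
\frac nm\sum_i(\nabla f_i)^2=\frac1{L^2}\int(f')^2+O(m^{-1}),\qquad
\sum_if_i\nabla f_i=-\frac12\sum_i(\nabla f_i)^2=O(m^{-1}).
\]
The second identity removes the endogenous term, and the lemma follows.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{t1}.}

\emph{Step 1: Error on one window.} For window $l$, let $v_j=c_{\tau_l}+\eta_{\tau_l}\omega_j$ and $\varphi_j=e^{-u^2v_j/2}$. Define $w_j,I_p,s_l$ as in \eqref{est1}, with $v_j$ in place of $\hat v_j$. Put
\[
\mathcal E_l=\max_j|\hat\varphi_j-\varphi_j|+\sup_{\tau_l\le t\le\tau_{l+1}}\big(|c_t-c_{\tau_l}|+|\eta_t-\eta_{\tau_l}|\big).
\]
Center each cosine at its conditional mean given the start of its bin. Lemma \ref{l4} and \eqref{reg} then yield
\begin{equation}\label{El}
\E_{\tau_l}\mathcal E_l\lesssim k_n^{-1/2}+h^\alpha+e_n .
\end{equation}
We have $\sum\hat w_j=1$ and $\sum\hat w_j\omega_j=0$. If $\mathcal E_l$ is below a small constant, Taylor's formula therefore gives
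\begin{equation}\label{lin}
\hat c_l-c_{\tau_l}=-\sum_j\frac{2w_j}{u^2\varphi_j}(\hat\varphi_j-\varphi_j)+O(\mathcal E_l^2)=O(\mathcal E_l),\qquad
\hat s_l=s_l(1+O(\mathcal E_l))\asymp k_n^{-1/2}.
\end{equation}
For the windows in the theorem, $\mathcal E_l=O_\P(k_n^{-1/2})$, and $c_{\tau_l}$ differs from the target by $O_\P(h^\alpha)$. At fixed times this follows from \eqref{El} and \eqref{reg}, and at jump times from Lemma \ref{l2}.

\emph{Step 2: Conditional normality.} For fixed times let $\G_t=\F_t$. Otherwise, let $\G_t$ be generated by $\F_t$ and all $\varepsilon_0$-big points. The selected windows are $\G_0$-measurable. With probability tending to one, they are disjoint and contain no $\varepsilon_0$-big point.

Let $(t,t']$ be a bin, $E$ the event that it contains no such point, and $\zeta$ a bounded $\F_{t'}$-measurable variable. Points after $t'$ are independent of $\F_{t'}$, and $E$ is independent of $\F_t$. Hence, on $E$,
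\[
\E[\zeta|\G_t]=\E_t[\zeta\1_E]/\P(E)=\E_t\zeta+O(n^{-1/2}).
\]
So Lemma \ref{l4} holds for $(\G_t)$ on the selected windows.

Center the cosines in \eqref{lin} with respect to $(\G_t)$ and divide by $s_l$. Up to $o_\P(1)$, we obtain a sum $Z^{(l)}$ of $N$ martingale differences bounded by $O(N^{-1/2})$. Apply Lemma \ref{l4} to sums and differences of the functions $\sqrt2u\sin(j\pi\,\cdot)$. These functions are orthogonal, and so are their derivatives. Up to $O(e_n+\mathcal E_l)$, the cosines on a bin are thus conditionally uncorrelated, with variances $u^4\varphi_j^2\varsigma(v_j)/4$. Since $\sum_jw_j^2\varsigma(v_j)=Ns_l^2$, the conditional variances in $Z^{(l)}$ sum to $1+O(e_n+\mathcal E_l)$. Lemma \ref{l1} gives
\begin{equation}\label{cn}
\E\big[e^{\ii yZ^{(l)}}\big|\G_{\tau_l}\big]\to e^{-y^2/2}\quad\text{in probability},\qquad y\in\mathbb R.
\end{equation}

\emph{Step 3: Joint stable convergence.} Let $\Upsilon$ be bounded and $\F$-measurable, and let $\Upsilon_t=\E[\Upsilon|\G_t]$. This martingale has one-sided limits along the rationals. Both endpoints of a selected window approach $S$ from the same side, so $\Upsilon_{\tau_{l+1}}-\Upsilon_{\tau_l}\to0$. (If $\tau_l$ equals a fixed time $S$, use the right-continuity of $(\F_t)$.) For uniformly bounded $\G_{\tau_l}$-measurable variables $\Pi_n$, \eqref{cn} gives
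\[
\E\big[\Upsilon\Pi_ne^{\ii yZ^{(l)}}\big]=\E\big[\Upsilon_{\tau_l}\Pi_ne^{\ii yZ^{(l)}}\big]+o(1)=e^{-y^2/2}\E[\Upsilon\Pi_n]+o(1).
\]
Fix the number of selected windows, and apply this identity successively from the last window to the first. This proves the first assertion.

\emph{Step 4: Efficient variance.} For the growing tuning parameters, $\max_ju^2v_j=O(1/J)$. So $v_0$ in Lemma \ref{l1} stays bounded. Also,
\[
I_0I_2-I_1^2=\sum_{j<j'}\frac{(\omega_j-\omega_{j'})^2}{\varsigma(v_j)\varsigma(v_{j'})}
\]
is bounded below by a negative power of $J$. All constants above therefore grow at most like a power of $J$. This is harmless, because all normalized errors are now bounded by negative powers of $n$.

Uniformly in $j$, we have $\varsigma(v_j)\sim2v_j^2$. Since $L\to\infty$ and $J/L\to\infty$, Riemann sums give $I_1/L=O(1)$, $I_2/L\to\infty$ and
\[
\frac{I_0}L\to\frac12\int_0^\infty\frac{dx}{(c+\eta\pi^2x^2)^2}=\frac1{8c^{3/2}\eta^{1/2}},
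\]
where $c$ and $\eta$ are the one-sided limits at $S$. Thus $k_ns_l^2\sim L/(I_0-I_1^2/I_2)\to8c^{3/2}\eta^{1/2}$.\hfill$\square$

\subsection{Asymptotic theory for the test}

\noindent\textbf{Proof of Theorem \ref{t2}.}
For a point $(S,z)$ with $l=l(S)$, put
\[
\mathcal E_S^*=\mathcal E_{l-1}+\mathcal E_{l+1}+|c_{S-}-c_{\tau_{l-1}}|+|c_{\tau_{l+1}}-c_S| .
\]
By \eqref{El} and Lemma \ref{l2}, uniformly over $\mathcal P$,
\begin{equation}\label{ES}
\E\sum_{(S,z)}g(z)\,\mathcal E_S^*\lesssim k_n^{-1/2}\int g\,d\lambda .
\end{equation}
The choice $g=\1_{\{\gamma>\vartheta_n^3\}}$ shows that $\mathcal E_S^*\to0$ in probability, uniformly over the $\vartheta_n^3$-big points. We may thus work on the event where Lemma \ref{l3} applies and \eqref{lin} holds next to all these points. There, only their windows can have $\hat p_l>0$, and they satisfy
\begin{equation}\label{Zb}
\hat p_l\le4(\gamma(z)^2\wedge1),\qquad
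C^{-1}|\Delta c_S|-C\mathcal E_S^*\le\frac{|Z_l|}{\sqrt{k_n}}\le C(|\Delta c_S|+\mathcal E_S^*).
\end{equation}
Moreover, $\hat p_l>0$ implies $\Delta X_S\ne0$.

\emph{1. Level.} Fix $\varepsilon\in(0,1]$. By \eqref{ES} and \eqref{Zb}, the contribution to $T_n\1_{\mathbb H}$ of the points with $\gamma\le\varepsilon$ is bounded by a variable with mean $O(\int_{\{\gamma\le\varepsilon\}}\gamma^2d\lambda)$. The same holds for their contribution to $\sum_l\hat p_l$. This bound tends to zero with $\varepsilon$, uniformly in $n$.

At the finitely many other points, $\hat p_{l(S)}\to(\Delta X_S)^2\wedge1$, and $\hat s_{l(S)+1}/\hat s_{l(S)-1}$ converges in probability. By Theorem \ref{t1}, on $\mathbb H$ the variables $Z_{l(S)}$ with $\Delta X_S\neq0$ converge stably to independent standard normal variables. Hence, in restriction to $\mathbb H$,
\[
T_n\stackrel{(st)}{\longrightarrow}T=\sum_{S\le1}\big((\Delta X_S)^2\wedge1\big)|\mathsf N_S| .
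\]
The conditional law of $\sum_l\hat p_l|\mathsf N_l|$ converges weakly, in probability, to the $\F$-conditional law of $T$. If $X$ jumps, the latter has a continuous distribution function that is strictly increasing on $[0,\infty)$. Then $t_n$ converges in probability to its $(1-\varpi)$-quantile. If $X$ does not jump, $T_n=0$ with probability tending to one. This proves the first claim in (a).

\emph{2. Power.} By Markov's inequality, $t_n\le\varpi^{-1}\sum_l\hat p_l$, which is tight uniformly over $\mathcal P$. On $\mathbb A(x,d_n)$, \eqref{Zb} and \eqref{ES} with $g=\1_{\{\gamma\ge x\}}$ give $T_n\ge C^{-1}x^2\sqrt{k_n}d_n-O_\P(1)$, uniformly over $\mathcal P$. This proves (b). The second claim in (a) follows from $\mathbb H^c=\bigcup_j\mathbb A(1/j,1/j)$.\hfill$\square$

\subsection{Minimax upper bounds}\label{s54}

Let $h\asymp n^{-1/(4\alpha+2)}$. We first study the weight $\Lambda_\theta$ on a bin with one jump.

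\begin{lem}\label{l5}
There is an absolute constant $B\in\mathbb N$ with the following property. Let $G_j$ be independent, centered, circular complex Gaussian variables with $\E|G_j|^2=c_0\le K$. Let $|\mathrm e_j|=1$, $M\ge2$, $\varepsilon\le1/2$ and $|\theta-c_0|\le2M^{-2}$. Then there is a variable $\Xi$, with an exponential tail bound depending only on $K$, such that
\[
|\Lambda_\theta(G)-1|\le e^{C\varepsilon\Xi}-1 .
\]
If $U|G_1|\le M/2$, then simultaneously for all real $y$ with $U|y|\le M/2$,
\[
|\Lambda_\theta(G+y\mathrm e)|\le\frac{Ce^{C\varepsilon\Xi}}{1+U|y|}.
\]
The constant $C$ is absolute.
\end{lem}

\begin{proof}
Put $\xi'_J=J^{-1}\sum_{j\le J}\operatorname{Re}(\bar G_j\mathrm e_j)$, $\zeta'_J=J^{-1}\sum_{j\le J}(|G_j|^2-c_0)$ and
\[
\Xi=K+\sup_{J\ge1}\big(J^{2/3}(\xi'_J)^2+J^{1/3}|\zeta'_J|\big).
\]
By the Gaussian tail bound and Bernstein's inequality, the $J$th term exceeds $t\ge1$ with probability at most $4\exp(-J^{1/3}t/C(K))$. Summing over $J$ gives the tail bound. Note also that $|G_1|^2\le\Xi$.

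Let $w=U|y|$ and $w_*^2=w^2+U^2\Xi$. The $k$th factor of the product is $1-(w^2+p_k)/k^2$, where $p_k=U^2(2y\xi'_{J_k}+\zeta'_{J_k}+c_0-\theta)$. Since $2wU|\xi'_J|\le J^{-1/3}w^2+J^{1/3}U^2(\xi'_J)^2$ and $J_k^{-1/3}\le(k/M)^2$,
\[
|p_k|\le(k/M)^2w_*^2+2\varepsilon .
\]
For $y=0$, this gives $\sum_k|p_k|/k^2\le\varepsilon\Xi+4\varepsilon$. Together with $BU^2|G_1|^2/M\le B\varepsilon\Xi$, it proves the first claim.

Let $k_0$ be a positive integer closest to $w$. Put $d_{k_0}=2k_0$, and $d_k=|k^2-w^2|$ for $k\ne k_0$. Then $d_k\ge|k^2-w^2|$ and $d_k\ge k(1+|k-w|)/3$ for all $k$. We use Euler's product for $\sin(\pi w)/(\pi w)$, the bound $|\sin(\pi w)|\le\pi|w-k_0|$, and $\prod_{k>M}(1-w^2/k^2)\ge e^{-2w^2/M}$. They give
\[
\prod_{k\le M}\frac{d_k}{k^2}\le\frac{Ce^{2w^2/M}}{1+w}.
\]
Next, $\sum_k1/d_k\le C$ by the Cauchy--Schwarz inequality. Use $\log(1+t)\le t$ for $k>2w$ and $\log(1+t)\le\sqrt t$ for $k\le2w$. Then
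\[
\sum_{k\le M}\log\Big(1+\frac{|p_k|}{d_k}\Big)\le C+\frac{6w_*^2}M+\frac{w_*}M\sum_{k\le2w}\Big(\frac{3k}{1+|k-w|}\Big)^{1/2}\le C+\frac{Cw_*^2}M .
\]
The product over $k$ is therefore at most $C(1+w)^{-1}\exp(C'w^2/M+C'\varepsilon\Xi)$ in modulus, with $C'$ absolute.

Finally, $w^2/2-U^2\Xi\le U^2|G_1+y\mathrm e_1|^2\le M^2$. So the first factor of $\Lambda_\theta$ lies between $0$ and $\exp(-Bw^2/(2M)+B\varepsilon\Xi)$. Choose $B\ge2C'$.
\end{proof}

\begin{prop}\label{p1}
Let $r>(2\alpha+2)/(2\alpha+1)$. The constants in \eqref{est2} can be chosen such that, on $\mathcal P^{\ex}$,
\[
|\tilde c_l-c_{\tau_l}|\lesssim\psi_n^{\ex}\qquad\text{outside }\mathcal B_l\cup\mathcal B_l'.
\]
Here $\mathcal B_l\in\F_{\tau_{l+1}}$, and both $\P(\mathcal B_l|\F_{\tau_l})$ and $\P(\mathcal B_l'|\F^X)$ are bounded by a deterministic null sequence, uniformly in $l$ and in the model.
\end{prop}

\begin{proof}
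We take $B$ from Lemma \ref{l5}. Then we choose $A$ large, $\kappa$ small and $\varepsilon\le\kappa/(200A^2)$ small, in this order. In particular, $7AU\sqrt q\le M/2$, and the degree $2(1+BM+M)$ of $P\Lambda_\theta$ is at most $q/2$. With an absolute constant $C_1$ from Step 1, set
\[
\Theta=n^{(C_1+1)\kappa},\qquad\varrho=\Theta^{-4/(2-r)},\qquad H=\lceil(\Theta/\varrho)^8\rceil .
\]
This fixes $\kappa'$. We write $n^{O(\kappa)}$ for factors bounded by $n^{C(r)\kappa}$, and call a term \emph{negligible} if it is $O(a_n/\Theta)$. Such terms are of smaller order than $a_nU^{r-2}\asymp\psi_n^{\ex}$. By the condition on $r$, the following are negligible for small $\kappa$ and any fixed $C$:
\begin{equation}\label{negl}
q^C\Theta a_n\big(\varrho^{2-r}+\varrho^{-2}H^{-1/2}\big),\qquad
n^{O(\kappa)}\big(a_n^{3/2}+n^{-\frac\alpha{4\alpha+2}}+n^{-\alpha/2}+n^{-1/5}\big).
\end{equation}

Consider a bin starting at $t_0$, write $c_0=c_{t_0}$, and fix $\theta$ with $|\theta|\le2K$. Define
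\[
F_j=\sqrt{\frac nm}\int_{t_0}^{t_0+m/n}f_j\Big(\frac{n(t-t_0)}m\Big)dX_t,\qquad
\|F\|_*=\max_j\frac{|F_j|}{Aj\sqrt q},
\]
and
\[
\Psi=(P(F)-c_0)\Lambda_\theta(F)\1_{\{\|F\|_*\le6\}},\qquad\Psi'=|\Psi|\1_{\{\|F\|_*>1\}} .
\]
Let $\Psi_0$ and $\Psi_0'$ be the same variables without the factor $P(F)-c_0$.

\emph{Step 1: Removing the noise.} Put $F_j^p=\E[\hat F_j^p|\F^X]$. Then $F_j^p-F_j$ is the integral against $X$ of a deterministic function bounded by $O(n^{1/4}j/m')=n^{O(\kappa)-1/4}$. Let $\mathcal D$ be the event that $|F_j^p-F_j|\le n^{-1/5}$ for all $j,p$ and all bins of the window. A $1$-big point falls in the window with probability $O(h)$. Without these points, the increments of $X$ have moments of all orders. Markov's inequality thus gives $\P(\mathcal D^c|\F_{\tau_l})=o(1)$.

In the rest of this step we work on $\mathcal D$, conditionally on $\F^X$. The subsamples are independent. Summation by parts bounds the variance of $\hat F_j^p$ by $C_0j^2q$, with $C_0=C_0(K)$. Choose $A^2\ge100K\vee16e^6C_0$, so that $2^q(4C_0/A^2)^{q/2}\le n^{-3}$. Chebyshev's inequality and a union bound over subsets of subsamples give
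\begin{equation}\label{chi}
\begin{aligned}
\P(\chi=0|\F^X)&\le n^{-2}&&\text{if }\|F\|_*\le1,\\
\P(\chi=1|\F^X)&\le n^{-3}\|F\|_*^{-q}&&\text{if }\|F\|_*\ge6 .
\end{aligned}
\end{equation}

Since $U^2A^2q\le M^2$, the $k$th factor of $\hat\Lambda_\theta$ has $L^2$-norm at most $C(M/k)^{14}(1\vee\|F\|_*)^2$. Each of its other $BM$ factors has norm at most $C(1\vee\|F\|_*)^2$. Here $C$ is absolute. As $M^M/M!\le e^M$, independence yields
\[
\|\hat\Lambda_\theta\|_2\le e^{C_1M}(1\vee\|F\|_*)^{2(B+1)M}.
\]
Enlarge $C_1$ if necessary. The same factor bounds and the product rule show that $\Lambda_\theta$ and its first two derivatives are bounded by $q^Ce^{C_1M}$ on the set $\{|F_j|\le7Aj\sqrt q,\ j\le M^6\}$. Multiply $\Lambda_\theta$ by a smooth cut-off in these coordinates, to obtain a function $\tilde\Lambda$ that equals $\Lambda_\theta$ when $\|F\|_*\le6$. The function $\tilde\Lambda$ and its first two derivatives are globally bounded by $\Theta$.

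The variable $\chi$ is independent of $(\hat P,\hat\Lambda_\theta)$. By \eqref{chi} and the bound on the degree, $\chi\hat\Lambda_\theta(\hat P-c_0)$ has second moment $n^{O(\kappa)}$. The mean of $\hat\Lambda_\theta(\hat P-c_0)$ is obtained by replacing each $\hat F_j^p$ by $F_j^p$. Consequently,
\begin{equation}\label{cm}
\big|\E[\chi\hat\Lambda_\theta(\hat P-c_0)|\F^X]-\Psi\big|\le\Psi'+n^{O(\kappa)-1/5}.
\end{equation}
The same statements hold for $\chi\hat\Lambda_\theta$, with $\Psi_0$ and $\Psi_0'$. All four variables $\Psi,\Psi',\Psi_0,\Psi_0'$ are bounded by $n^{O(\kappa)}$, also outside $\mathcal D$.

In Steps 2--4 we prove that, on $\{|\theta-c_0|\le2M^{-2}\}$,
\begin{equation}\label{bias}
|\E_{t_0}\Psi|+\E_{t_0}\Psi'\lesssim a_nU^{r-2},\qquad\E_{t_0}[\Psi_0-\Psi_0']\ge\tfrac12 .
\end{equation}
In these steps all expectations are conditional on $\F_{t_0}$.

\emph{Step 2: Decomposition.} Use \eqref{dec} at level $\varrho n^{-1/4}$. The number $\mathcal N$ of big points in the bin is Poisson with mean $O(a_n\varrho^{-r})$. Let $G_j$ be the part of $F_j$ due to $\sigma_{t_0}W$. We have $\int_0^1f_j\bar f_{j'}=\1_{\{j=j'\}}$ and $\int_0^1f_jf_{j'}=0$. So the $G_j$ are as in Lemma \ref{l5}, and they are independent of the big points.

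Let $R=R^s+R^d+R^c$ collect the parts of $F$ due to $X^s$, $X^d$ and $X^c-\sigma_{t_0}W$. The It\^o isometry, Bessel's inequality, the Burkholder--Davis--Gundy inequality and \eqref{reg} give
\begin{equation}\label{R}
\E|R^s_j|^2\lesssim a_n\varrho^{2-r},\qquad\sum_j|R_j^d|^2\lesssim(a_n/\varrho)^2,\qquad\E|R_j^c|+\E|R_j^c|^2\lesssim n^{-\alpha/2}.
\end{equation}
The first bound also holds given the big points. For small $\kappa$, we obtain $\E|R_j|^2\lesssim a_n\varrho^{2-r}$. Write
\[
\|R\|^2=\sum_{j\le M^6}|R_j|^2+P(R),\qquad\langle G,R\rangle=\frac1H\sum_{j>M^6}\operatorname{Re}(\bar G_jR_j),\qquad\zeta=P(G)-c_0 .
\]
Then $\Theta\E\|R\|^2$ and $\Theta\P(\|R\|_*>1/2)$ are negligible. The event
\[
\mathcal W=\{\|G\|_*\le1/2,\ |\zeta|\le qH^{-1/2}\}
\]
has probability at least $1-n^{-10}$, so we may restrict all four variables to it.

\emph{Step 3: No big point.} On $\mathcal W\cap\{\mathcal N=0\}$ we have $F=G+R$. Put $\Phi=(P(F)-c_0)\tilde\Lambda(F)$. Then
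\[
|\Psi-\Phi|+\Psi'\lesssim\Theta(1+\|R\|^2)\1_{\{\|R\|_*>1/2\}},
\]
which has negligible mean. Since $P(F)-c_0=\zeta+2\langle G,R\rangle+P(R)$, Taylor's formula gives
\[
\Phi=\zeta\tilde\Lambda(G)+\big(\zeta\,\nabla\tilde\Lambda(G)\cdot R+2\tilde\Lambda(G)\langle G,R\rangle\big)+O(\Theta\|R\|^2).
\]
The variables $\zeta$ and $\tilde\Lambda(G)$ use disjoint frequencies, so $\E[\zeta\tilde\Lambda(G)]=0$. The first term is therefore negligible after restriction to $\mathcal W\cap\{\mathcal N=0\}$.

The bracket is linear in $R$. Its coefficients, multiplied by $\1_{\mathcal W}$, are bounded functionals of the increments of $W$. By martingale representation, each is a constant plus a stochastic integral against $W$. Given the big points, it is therefore orthogonal to $R^s$, and $R^s$ contributes exactly zero. By \eqref{R} and the Cauchy--Schwarz inequality, $R^d$ contributes $O(q\Theta H^{-1/2}a_n/\varrho)$. The part $R^c$ contributes $n^{O(\kappa)-\alpha/2}$. Both are negligible.

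The same bounds give
\[
\E[(\Psi_0-\Psi_0')\1_{\{\mathcal N=0\}}]=\E[\Lambda_\theta(G)\1_{\mathcal W}]+o(1).
\]
By Lemma \ref{l5}, this is at least $3/4$ for small $\varepsilon$. Since $n^{O(\kappa)}\P(\mathcal N\ge1)\to0$, the second part of \eqref{bias} follows.

\emph{Step 4: At least one big point.} The event $\{\mathcal N\ge2\}$ contributes $n^{O(\kappa)}a_n^2$, which is negligible. Suppose there is one big point $(S,z)$, at relative position $x$ in the bin. Then
\[
F=G+y\mathrm e+R,\qquad\mathrm e_j=e^{4\pi\ii jx},\qquad y=\sqrt{2n/m}\,\sin(\pi x)\Delta X_S .
\]
On $\mathcal W$, the conditions $\|R\|\le1$ and $\|F\|_*\le6$ force $|y|\le7A\sqrt q$. They also give
\[
P(F)-c_0=y^2+\zeta+2y\langle G,\mathrm e\rangle+O(\sqrt q\|R\|),\qquad
\Lambda_\theta(F)=\Lambda_\theta(G+y\mathrm e)+O(\Theta\|R\|).
\]
If $\|R\|>1$, we use $|\Psi|\le n^{O(\kappa)}$. In either case, on $\mathcal W$,
\[
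|\Psi|\lesssim y^2|\Lambda_\theta(G+y\mathrm e)|\1_{\{|y|\le7A\sqrt q\}}+q\Theta\big(|\zeta|+|\langle G,\mathrm e\rangle|\big)+n^{O(\kappa)}\|R\| .
\]
Given the point, $|\zeta|+|\langle G,\mathrm e\rangle|$ has mean $O(H^{-1/2})$. By \eqref{R}, conditioning on the point for $R^s$ but not for $R^c$,
\[
\E[\|R\|\1_{\{\mathcal N=1\}}]\le n^{O(\kappa)}(a_n^{3/2}+n^{-\alpha/2}).
\]
By \eqref{negl}, the last two terms in the bound for $|\Psi|$ make negligible contributions.

For the first term, use Lemma \ref{l5} and $w^2/(1+w)\le w^r$. The lemma holds simultaneously in $y$, so the dependence of $\Delta X_S$ on $W$ does not matter. The term is at most a constant times
\[
U^{r-2}n^{r/4}(\gamma(z)\wedge1)^re^{C\varepsilon\Xi}.
\]
Given the point, $\E e^{C\varepsilon\Xi}\le2$ for small $\varepsilon$. Integrating over the point gives $O(U^{r-2}n^{r/4}m/n)=O(a_nU^{r-2})$. This proves \eqref{bias}.

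\emph{Step 5: Averaging over bins.} By \eqref{El}, \eqref{lin} and \eqref{reg}, with $\F_{\tau_l}$-conditional probability $1-o(1)$ the event $\mathcal D$ occurs and
\[
|\hat c_l-c_{\tau_l}|\le M^{-2}/2,\qquad\sup_{\tau_l\le t\le\tau_{l+1}}|c_t-c_{\tau_l}|\le n^\kappa h^\alpha .
\]
Then the rounded pilot is one of at most three grid points within $M^{-2}$ of $c_{\tau_l}$. These points are measurable with respect to both $\F_{\tau_l}$ and $\F^X$, and they satisfy $|\theta-c_0|\le2M^{-2}$ on every bin. We treat each of them separately.

There are $N'\asymp n^{\alpha/(2\alpha+1)}$ bins. Given $\F^X$, their statistics are independent. On $\mathcal D$, Chebyshev's inequality shows that the averages of $\chi\hat\Lambda_\theta(\hat P-c_0)$ and $\chi\hat\Lambda_\theta$ are within $n^{O(\kappa)}/\sqrt{N'}$ of their conditional means. It also shows that the average of $\chi|\hat\Lambda_\theta|$ is $n^{O(\kappa)}$. The exceptional subsets of $\mathcal D$ form $\mathcal B_l'$.

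The variables $\Psi,\Psi',\Psi_0,\Psi_0'$ are measurable at the end of their bin. By Chebyshev's inequality for martingales, their averages are within $n^{O(\kappa)}/\sqrt{N'}$ of the averages of their $\F_{t_0}$-conditional means. These exceptional events, together with the one at the start of this step, form $\mathcal B_l$.

Outside $\mathcal B_l\cup\mathcal B_l'$, \eqref{cm}, \eqref{bias} and \eqref{negl} give
\[
\frac1{N'}\sum\chi\hat\Lambda_\theta\ge\frac14,\qquad
\Big|\frac1{N'}\sum\chi\hat\Lambda_\theta(\hat P-c_{\tau_l})\Big|\lesssim a_nU^{r-2}+n^{O(\kappa)}h^\alpha\lesssim\psi_n^{\ex}.\qedhere
\]
\end{proof}

\noindent\textbf{Proof of Theorem \ref{t3}, upper bounds.}
For our choice of $h$, the right-hand side of \eqref{El} is $O(\psi_n)$. By \eqref{lin} and \eqref{reg}, $\hat c_{l(s)+1}-c_s=O_\P(\psi_n)$ uniformly over $\mathcal P$. This also covers $\mathcal P^{\ex}$ if $r\le(2\alpha+2)/(2\alpha+1)$, since then $\psi_n^{\ex}=\psi_n$. For larger $r$, use Proposition \ref{p1}.

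Let $\check c_l$ be the respective estimator. Reject if, for some $l$,
\[
|\hat\Delta_l|>x/2\qquad\text{and}\qquad|\check c_{l+1}-\check c_{l-1}|>Cd_n/2 .
\]
By Lemma \ref{l3}, with probability tending to one the first condition selects every jump with $|\Delta X_S|\ge x$. It selects only windows containing a jump with $|\Delta X_S|>x/4$. The $(x/4)$-big points are $\F^X$-measurable, and their expected number is bounded. Apply Lemma \ref{l2} with $\zeta_l=\mathcal E_l$ or $\zeta_l=\1_{\mathcal B_l}$, and use a union bound given $\F^X$ for the events $\mathcal B_l'$. At all these points we obtain
\[
\check c_{l(S)+1}-\check c_{l(S)-1}=\Delta c_S+O_\P(d_n),
\]
uniformly over $\mathcal Q$. Both error probabilities therefore vanish as $n\to\infty$ and then $C\to\infty$.\hfill$\square$

\subsection{Minimax lower bounds}

\noindent\textbf{Proof of Theorem \ref{t3}, lower bounds.}
The noise is i.i.d.\ standard normal, so Assumption \ref{aN} holds with $D_i=\epsilon_i$, $\eta=1$ and $\rho=0$. Let $S$ be the first point of an independent Poisson process with rate one. We construct pairs of models $\P_0,\P_1$ in which the price jumps by one at $S$. Under $\P_0$ we have $c\equiv1$, and under $\P_1$ we have $\Delta c_S=d\le1$.

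Let $\mathrm{TV}$ be the total variation distance between the two laws of $(S,Y_0,\dots,Y_n)$. For every critical region,
\[
\P_0(\mathcal C\cap\mathbb H)+\P_1(\mathcal C^c\cap\mathbb A(x,d))\ge\P(S\le1)-\mathrm{TV}.
\]
If $c_t=1+d\1_{\{t\ge S\}}$ under $\P_1$, then also, for every estimator,
\[
\P_0(|\check c-c_s|\ge d/2)+\P_1(|\check c-c_s|\ge d/2)\ge\P(S\le s)-\mathrm{TV}.
\]
This volatility is $\alpha$-regular. To bound $\mathrm{TV}$, we condition on $S$ and subtract the unit jump. Below, $\kappa>0$ is a small constant.

In Steps 1 and 2, $X_0=0$ and the noise is independent of everything else, so the models lie in $\mathcal P^{\ex}$. For $X=W$, the vector $(Y_1,\Delta_2Y,\dots,\Delta_nY)$ is independent of $Y_0$ and has a tridiagonal covariance matrix $\Sigma$. Its eigenvalues are
\[
\frac1n+4\sin^2\frac{(2j-1)\pi}{4n+2},\qquad j=1,\dots,n .
\]
The orthonormal eigenvectors have entries $\frac2{\sqrt{2n+1}}\cos\frac{(2i-1)(2j-1)\pi}{4n+2}$. Hence
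\begin{equation}\label{inv}
(\Sigma^{-p})_{ii}\lesssim\frac1n\sum_{j\ge1}\Big(\frac1n+\frac{j^2}{n^2}\Big)^{-p}\lesssim n^{p-1/2},\qquad p=1,2 .
\end{equation}

\emph{Step 1: The term $n^{-\alpha/(4\alpha+2)}$.} This is a standard argument; compare Munk and Schmidt-Hieber (2010). Let $h=n^{-1/(4\alpha+2)}$ and $d=\kappa h^\alpha$. Under $\P_1$ take
\[
c_t=1+d\big(1-(t-S)/h\big)_+\1_{\{t\ge S\}}.
\]
For estimation at $s$, take $c_t=1+d(1-|t-s|/h)_+$ instead; the two error probabilities then sum to at least $1-\mathrm{TV}$. Both processes are $\alpha$-regular. They add to $\Sigma$ a diagonal matrix $\Sigma'$ with $O(nh)$ non-zero entries, all in $[0,d/n]$. By \eqref{inv}, the Kullback--Leibler divergence is at most
\[
\frac14\operatorname{tr}\big((\Sigma^{-1}\Sigma')^2\big)\lesssim\frac{d^2}{n^2}\,nh\,n^{3/2}=\kappa^2 .
\]
Pinsker's inequality makes $\mathrm{TV}$ as small as required.

\emph{Step 2: The term $(\sqrt n\log n)^{-(2-r)/2}$.} As in Jacod and Rei\ss{} (2014), we match two characteristic exponents on an interval. Take an even, smooth, compactly supported function that equals $u^2/2$ on $[-1,1]$. By Fourier inversion, it has the form $\int(1-\cos uy)g(y)\,dy$ with a real, even Schwartz function $g=g_+-g_-$.

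After time $S$, add compound Poisson jumps with L\'evy density $dU^3g_+(Uy)$ under $\P_0$ and $dU^3g_-(Uy)$ under $\P_1$. Under $\P_1$, let $c_t=1+d\1_{\{t\ge S\}}$. The $r$th absolute moments of the two L\'evy measures are $O(dU^{2-r})$, so $d=\kappa U^{r-2}$ is admissible. The characteristic exponents of the two models agree on $[-U,U]$.

Given $S$, the vector of returns is $Z+V$, where $Z\sim N(0,\Sigma)$, and $V$ is independent of $Z$ with independent coordinates. Change the laws of the $V_i$ from $\P_0$ to $\P_1$, one at a time. By \eqref{inv}, $Z_i$ given the other coordinates is normal with variance $1/(\Sigma^{-1})_{ii}\ge v$, where $v\asymp n^{-1/2}$. Each change therefore costs at most the total variation distance between the two laws of $\sqrt v\,\mathsf N+V_i$.

Choose $U^2=16v^{-1}\log n$. By Fourier inversion, the two densities differ by at most
\[
\int_{|u|>U}e^{-vu^2/2}\,du\lesssim n^{-3}.
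\]
Both laws have bounded second moments, so they put mass $O(n^{-2})$ outside $[-n,n]$. Each change thus costs $O(n^{-2})$, and $\mathrm{TV}=O(1/n)$. Since $U^2\asymp\sqrt n\log n$, Steps 1 and 2 prove the lower bounds for $\mathcal P^{\ex}$.

\emph{Step 3: The term $n^{-(2-r)/4}$.} We may assume $r\ge4/3$, since otherwise Step 1 suffices. Let $d=\kappa a_n$, $d_t=d\1_{\{t\ge S\}}$ and $X_0\sim N(0,n^{-1/2})$. Under $\P_1$, let $c_t=1+d_t$, with no further jumps.

Given $S$ and $Y_0,\dots,Y_i$, the price at time $t\in[i/n,(i+1)/n]$ has the law $N(\hat x_i,p_t)$ computed by the Kalman filter. The variance increases at speed $1+d_t\in[1,2]$ and is updated by $p\mapsto p/(1+p)$ at each observation. For $n\ge4$ and $\bar c\in[1,2]$, the increasing map $p\mapsto p/(1+p)+\bar c/n$ preserves the interval $[\frac12n^{-1/2},2n^{-1/2}]$. Hence
\[
\tfrac14n^{-1/2}\le p_t\le2n^{-1/2}.
\]
Both $\hat x_i$ and $p_t$ are adapted.

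Define a Markov kernel $y\mapsto y'$ as follows. Draw $E\sim\chi^2_2$, put $R=\sqrt{y^2+E}$, and let $y'=\pm R$ with probabilities $(1\pm y/R)/2$. For every $y$,
\begin{equation}\label{ker}
\E[y'-y]=0,\qquad\E[(y'-y)^2]=2 .
\end{equation}
If $y$ has the standard normal density $\phi$, then $y'$ is symmetric and $y'^2\sim\chi_3^2$. So $y'$ has the density $z^2\phi(z)=\phi(z)+\phi''(z)$. Let $\mathcal K_t$ be this kernel in the coordinate $y=(X-\hat x_i)/\sqrt{p_t}$. For the density $g_t$ of $N(\hat x_i,p_t)$ we obtain
\begin{equation}\label{heat}
g_t\mathcal K_t-g_t=p_tg_t'' .
\end{equation}

Under $\P_0$, compute $\hat x_i$ and $p_t$ from the observations by the same formulas as under $\P_1$. Let $X$ move like a standard Brownian motion and jump according to $\mathcal K_t$ at rate $d_{t-}/(2p_t)$. This rate is bounded, so $X$ can be constructed path by path.

Suppose that the law of $X_{i/n}$ given $S,Y_0,\dots,Y_i$ is $g_{i/n}$, as it is for $i=0$. Up to time $(i+1)/n$, the conditional law $\pi_t$ of $X_t$ satisfies
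\[
\pi_t=g_{i/n}*N(0,t-i/n)+\int_{i/n}^t\frac{d_s}{2p_s}\,(\pi_s\mathcal K_s-\pi_s)*N(0,t-s)\,ds .
\]
By Gronwall's lemma in total variation, this equation has at most one solution among probability measures. By \eqref{heat} and $\partial_tg_t=\frac12(1+d_t)g_t''$, the family $(g_t)$ solves it. Hence $\pi_t=g_t$. The conditional law of $Y_{i+1}$ and the Bayes update are therefore the same as under $\P_1$. By induction, $\mathrm{TV}=0$.

It remains to check Assumption \ref{aX} under $\P_0$. By \eqref{ker}, $\P(|y'-y|>t)\le2/t^2$. Using a quantile transform for the modulus and a second variable for the sign, we can write $y'-y$ as a measurable function of $y$ and of a uniform pair $(z_1,z_2)\in(0,1)^2$, with $|y'-y|\le\sqrt{2/z_1}$. Let $\lambda$ be Lebesgue measure on $(0,1)^2\times(0,2d\sqrt n)$, and perform the jump when $z_3\le d_{t-}/(2p_t)$. The resulting function $\delta$ is predictable and bounded by $\gamma(z)=2n^{-1/4}z_1^{-1/2}$. For small $\kappa$,
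\[
\int\gamma^r\,d\lambda=\frac{2^{r+1}}{1-r/2}\,\kappa\le1 .
\]
By \eqref{ker}, $\int\delta\,d\lambda=0$. In the representation \eqref{sm}, these jumps therefore require a drift of modulus at most $\int\gamma\1_{\{\gamma>1\}}d\lambda\le1$. The unit jump at $S$ adds at most one to each of the two bounds. Since $K\ge3$, both models belong to $\mathcal P$. Together with Step 1, this proves the lower bounds for $\mathcal P$.\hfill$\square$

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

Bibinger, M. and L. Winkelmann (2018). Common price and volatility jumps in noisy high-frequency data. \emph{Electronic Journal of Statistics 12}, 2018--2073. arXiv:1407.4376.

Bull, A. D. (2014). Estimating time-changes in noisy L\'evy models. \emph{The Annals of Statistics 42}, 2026--2057.

Cai, T. T. and M. G. Low (2011). Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. \emph{The Annals of Statistics 39}, 1012--1041.

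Figueroa-L\'opez, J. E. and B. Wu (2022). Kernel estimation of spot volatility with microstructure noise using pre-averaging. arXiv:2004.01865.

Gordin, M. I. (1969). The central limit theorem for stationary processes. \emph{Soviet Mathematics Doklady 10}, 1174--1176.

Hamza, K. and F. C. Klebaner (2007). A family of non-Gaussian martingales with Gaussian marginals. \emph{Journal of Applied Mathematics and Stochastic Analysis}. arXiv:math/0604127.

Hobson, D. (2016). Mimicking martingales. \emph{The Annals of Applied Probability 26}, 2273--2303.

Jacod, J. and P. Protter (2012). \emph{Discretization of Processes}. Springer.

Jacod, J. and M. Rei\ss{} (2014). A remark on the rates of convergence for integrated volatility estimation in the presence of jumps. \emph{The Annals of Statistics 42}, 1131--1144.

Jacod, J. and V. Todorov (2010). Do price and volatility jump together? \emph{The Annals of Applied Probability 20}, 1425--1469.

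Jacod, J. and V. Todorov (2014). Efficient estimation of integrated volatility in presence of infinite variation jumps. \emph{The Annals of Statistics 42}, 1029--1069.

Lepski, O., A. Nemirovski and V. Spokoiny (1999). On estimation of the $L_r$ norm of a regression function. \emph{Probability Theory and Related Fields 113}, 221--253.

Liu, Q. and Z. Liu (2023). Estimating spot volatility under infinite variation jumps with dependent market microstructure noise. arXiv:2205.15738.

Liu, Y. (2026). Volatility of volatility and leverage under infinite-variation jumps: a square-root law. arXiv:2612.00542.

Munk, A. and J. Schmidt-Hieber (2010). Lower bounds for volatility estimation in microstructure noise models. \emph{IMS Collections 6}, 43--55.

Rei\ss{}, M. (2011). Asymptotic equivalence for inference on the volatility from noisy observations. \emph{The Annals of Statistics 39}, 772--802.

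\endgroup
\end{document}
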